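\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,mathtools}
\allowdisplaybreaks
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Alt}{\mathrm{Alt}}
\usepackage[bookmarks=false]{hyperref}

\begin{document}
\title{Learning to Detect an Odd Restless Markov Arm:\\ A Short Proof Without Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns a restless bandit whose arms are finite-state Markov processes, all but one of which share a transition probability matrix (TPM). A decision entity with a trembling hand, who does not know the TPMs, has to locate the exceptional arm with a prescribed error probability. Karthik and Sundaresan found the growth rate of the smallest expected search time as the error probability vanishes. Their upper bound requires a continuous selection assumption and a regularity assumption on the TPMs. We give a short and self-contained proof of their theorem, for their policy. For the converse, we prolong an arbitrary policy until the system returns to its initial state, which makes its expected visit counts exactly stationary. For achievability, an entrywise comparison of TPMs reduces the composite hypotheses to finitely many simple ones, for all observation delays at once. The proof does not use the regularity assumption, and we show separately that a continuous selection always exists. The theorem therefore holds for every pair of distinct ergodic TPMs.
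\end{abstract}

\section{Introduction}
\label{sec:introduction}
Consider $K\geq 3$ independent ergodic Markov processes, called arms, on a finite state space. One of them, the {\em odd} arm $h$, has transition probability matrix (TPM) $P_1$, and the others have TPM $P_2\neq P_1$. None of $h$, $P_1$, $P_2$ is known. A decision entity observes one arm per time step, while all the arms keep evolving. Its hand {\em trembles}: with probability $\eta>0$, the arm it asks for is replaced by a uniformly random one. It must eventually stop and name $h$, with error probability at most $\epsilon$.

Karthik and Sundaresan \cite{KS} showed that the expected stopping time is at least $(1-o(1))\log(1/\epsilon)/R^*(h,P_1,P_2)$ as $\epsilon\downarrow 0$, where $R^*$ is the value of a max-min problem. They also showed that a certainty equivalence policy $\pi^\star(L,\delta)$ approaches this bound under two assumptions. We prove the same theorem by a much shorter route, and without either assumption.

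\subsection{Observation Delays and the Converse}
The law of an observation depends on how long ago the arm was last seen (its {\em delay}) and on the state in which it was seen. These data, collected over the arms, form the state of a Markov decision problem (MDP) on a countable space. The constant $R^*$ is a supremum over the stationary policies of this MDP, whereas the converse must cover every policy.

The expected visit counts of an arbitrary policy fail to be stationary for only one reason: the trajectory need not end where it began. We therefore keep sampling after the policy stops, until the initial state recurs. Thanks to the trembling hand, this takes a bounded expected time. The prolonged policy has exactly the visit frequencies of a stationary policy.

\subsection{Certainty Equivalence and Identifiability}
The policy of \cite{KS} acts as though its maximum likelihood (ML) estimates were correct. These estimates have no known closed form, because the likelihood contains arbitrarily high powers of the TPMs. However, the likelihood is increasing in the entries of the TPMs, and the powers attached to any one arm add up to at most the elapsed time $n$. Changing every entry by a factor of at most $e^{\gamma}$ thus changes the likelihood by a factor of at most $e^{\gamma Kn}$. At this price, a maximum over all TPMs may be replaced by a maximum over finitely many strictly positive ones. Identifiability and the drift of the test statistic then become questions about pairs of simple hypotheses.

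\subsection{Prior Works on Odd Arm Identification and Restless Arms}
The closest work is \cite{KS}, from which the model, the constant $R^*$, the test statistic and the policy are all taken. It builds on the studies of independent observations in \cite{VS}, rested Markov arms in \cite{KSrested}, and restless arms with known TPMs in \cite{KSknown}, all in the tradition of Chernoff \cite{Chernoff}. A continuous selection assumption also appears in \cite{Prabhu}.

Later works on restless arms treat best arm identification without a trembling hand, using policies that cap the delays. The TPMs are known up to a permutation in \cite{KRT}. They belong to a one-parameter family in \cite{KTMT}, where the analysis uses approximate conservation of flow. Sethi et al.\ \cite{Sethi} obtain matching bounds for composite testing of a single uncontrolled chain.

\subsection{Prior Works on the Techniques Used Here}
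Our tools have well-known precedents. Completing a regeneration cycle is the device of \cite[Lemma 2.1]{AVW} and \cite{Moulos} for rested arms, and regenerative cycles are used to produce balanced flows in finite MDPs in \cite{Wang}. Bounding a uniform mixture by integrating over a shrunken simplex is the argument of Blum and Kalai \cite{BK}. Combining upper brackets with Hellinger affinities is a standard way to analyse ML estimates \cite{WS}. The martingale built from the Poisson equation was used in adaptive control by Mandl \cite{Mandl}. Our selection argument combines the convexity of occupancy measures \cite{Borkar} with Michael's use of partitions of unity \cite{Michael}; see \cite{VPG} for continuous near-optimal selections in structured bandits. Finally, Lemma \ref{lem:recurrence}(a) below follows the idea of \cite[Appendix B]{KS}, and the error probability calculation is that of \cite{VS,KS}.

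\subsection{Contributions}
\begin{enumerate}
\item We prove the converse through an exact balance identity. No limit of occupancy measures is taken, and no linear programming theory for MDPs is needed.
\item A single exponential estimate, valid under every sampling rule, gives identifiability, almost sure stopping and uniform integrability. In \cite{KS}, these steps use the identification theory of Borkar and Varaiya \cite{BV}, a subsequence analysis of the empirical counts, and a separate moment calculation.
\item We remove both assumptions of \cite{KS}. We also show that the supremum defining $R^*$ is attained, which was left open there, and we find the exact growth rate of the expected stopping time of $\pi^\star(L,\delta)$ for each fixed $\delta$.
\end{enumerate}
No result of \cite{KS} or \cite{KSknown} is used. The textbook facts that we need are stated in Section \ref{subsec:facts}.

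\subsection{Organisation of the Paper}
Section \ref{sec:notations} describes the model and proves the two lemmas on which everything rests. Section \ref{sec:lower_bound} contains the converse and Section \ref{sec:achievability} the analysis of the policy. They are combined in Section \ref{sec:main_result}, and Section \ref{sec:conclusions} concludes. The propositions are proved in Appendices \ref{app:lower}--\ref{app:upper}.

\section{Notations and Preliminaries}
\label{sec:notations}
Let $\mathcal{A}=\{1,\ldots,K\}$, $K\geq 3$, be the set of arms, and let $\mathscr{P}$ be the compact set of all TPMs on a finite set $\mathcal{S}$. A {\em triple} $C=(h,P_1,P_2)\in\mathcal{A}\times\mathscr{P}^2$ assigns to arm $a$ the TPM $P_C^a$, equal to $P_1$ if $a=h$ and to $P_2$ otherwise. Under $C$, the arms are independent Markov processes with these TPMs. As in \cite{KS}, their initial states have a known, strictly positive law $\phi$. A triple is an {\em arms configuration} if its two TPMs are distinct and ergodic (irreducible and aperiodic). A configuration is {\em positive} if its TPMs have no zero entries. Let $\Alt(h)$ be the set of all configurations whose odd arm is not $h$.

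Throughout, $C=(h,P_1,P_2)$ is the true configuration. For two triples, write
$$\|C-C'\|\coloneqq\max_{a,i,j}|P_C^a(j|i)-P_{C'}^a(j|i)|.$$
A triple $C'$ with odd arm $h'\neq h$ gives the same TPM to arm $h$ and to any arm outside $\{h,h'\}$. That TPM cannot be close to both $P_1$ and $P_2$, so
\begin{equation}
\|C-C'\|\geq r_0\coloneqq \tfrac12\max_{i,j}|P_1(j|i)-P_2(j|i)|>0\quad\text{whenever }h'\neq h.
\label{eq:separation}
\end{equation}

At time $t\geq 0$, the decision entity intends to pull arm $B_t$, actually pulls arm $A_t$, and sees $A_t$ and its state $\bar X_t$. For a fixed $\eta\in(0,1]$, and independently of the past and of the arms,
\begin{equation}
\PP(A_t=a\mid B_t=b)=\frac{\eta}{K}+(1-\eta)\,\II_{\{a=b\}}.
\label{eq:tremble}
\end{equation}
We keep the convention of \cite{KS} that every policy begins with $A_0=1,\ldots,A_{K-1}=K$, so that \eqref{eq:tremble} applies for $t\geq K$. From then on, a policy $\pi$ either chooses the next intended arm or stops and declares an arm, possibly at random. The {\em history} up to time $n$ consists of $(B_t,A_t,\bar X_t)_{t\leq n}$ and the outcomes of any stopping or tie-breaking decisions up to that time. It generates the $\sigma$-algebra $\mathcal{F}_n$.

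Let $\tau=\tau(\pi)$ be the time of the last pull. Let $\Pi(\epsilon)$ be the set of policies that, under every configuration, stop and declare the odd arm with probability at least $1-\epsilon$. We write $\PP_C$ and $\EE_C$ for probability and expectation under $C$, leaving the policy implicit.

\subsection{Standard Facts}
\label{subsec:facts}
For distributions $p,q$ on a countable set, $D(p\|q)$ is the relative entropy and $\TV(p,q)=\frac12\|p-q\|_1$.
\begin{itemize}
\item The powers of an ergodic TPM on $\mathcal{S}$ converge to a strictly positive matrix. Hence there are $m_0$ and $p_0>0$, depending on $C$, such that all non-zero entries of $P_1^d$ and $P_2^d$ are at least $p_0$ for every $d\geq1$, and no entry is zero when $d\geq m_0$.
\item {\em Doeblin's theorem} \cite[Chapter 16]{MT}. Suppose that a kernel $Q$ on a countable set satisfies $Q^m(y_0|y)\geq\rho>0$ for some $m$ and $y_0$ and all $y$. Then it has a unique stationary distribution $\mu$, and $\TV(Q^s(\cdot|y),\mu)\leq(1-\rho)^{\lfloor s/m\rfloor}$ for all $s$ and $y$.
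\item {\em Pinsker's and Le Cam's inequalities} \cite[Section 2.4]{Tsybakov}. We have $D(p\|q)\geq 2\,\TV(p,q)^2$ and $\sum\sqrt{pq}\leq(1-\TV(p,q)^2)^{1/2}\leq e^{-\TV(p,q)^2/2}$.
\item Every open cover of a metric space has a locally finite continuous partition of unity subordinate to it \cite[Section 41]{Munkres}. This is used only to remove the continuous selection assumption.
\end{itemize}

\subsection{Arm Delays, Last Observed States, and Recurrence}
For $t\geq K$, let $t-d_a(t)$ be the last time before $t$ at which arm $a$ was pulled, and let $i_a(t)$ be the state seen then. Put $Y_t=(d_a(t),i_a(t))_{a\in\mathcal{A}}$. This process lives on the countable set $\mathbb{S}$ of all $y=(d_a,i_a)_{a\in\mathcal{A}}$ whose delays are distinct integers with minimum $1$. Given the past, with $Y_t=y$ and $A_t=a$, the observation $\bar X_t$ has law
$$p_C(j|y,a)\coloneqq (P_C^a)^{d_a}(j|i_a).$$
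Since $Y_{t+1}$ is a function of $(Y_t,A_t,\bar X_t)$, the process $\{Y_t\}$ is a controlled Markov process with controls $\{B_t\}$. Let $Q_C(y'|y,b)$ be its transition probabilities.

\begin{lemma}
\label{lem:recurrence}
The following hold under every policy that never stops, for all $t\geq K$.
\begin{enumerate}
\item[(a)] For each finite $F\subset\mathbb{S}$, there are $m\geq1$ and $\rho>0$, not depending on the policy or on $t$, such that $\PP_C(Y_{t+m}=y\mid\mathcal{F}_{t-1})\geq\rho$ for all $y\in F$.
\item[(b)] $\PP_C(d_a(t)>K+s)\leq(1-\eta/K)^s$ for all $a\in\mathcal{A}$ and all integers $s\geq0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Let $m$ be $m_0$ plus the largest delay occurring in $F$, and fix $y=(d_a,i_a)_a\in F$. Consider the schedule for the times $t,\ldots,t+m-1$ that pulls each arm $a$ at time $t+m-d_a$, and pulls the arm with $d_a=1$ at all remaining times. If this schedule is followed and each arm $a$ shows $i_a$ at time $t+m-d_a$, then $Y_{t+m}=y$. Each scheduled pull has conditional probability at least $\eta/K$, whatever has been observed. Summing over the unspecified observations gives
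$$\PP_C(Y_{t+m}=y\mid\mathcal{F}_{t-1})\geq\Big(\frac{\eta}{K}\Big)^m\prod_{a}(P_C^a)^{d_a(t)+m-d_a}(i_a|i_a(t))\geq\Big(\frac{\eta}{K}\Big)^m p_0^K.$$
(b) The event forces $t>K+s$, and requires that arm $a$ be missed at each of the times $t-s,\ldots,t-1$.
\end{IEEEproof}

For each $a\in\mathcal{A}$ and $i\in\mathcal{S}$, fix a state $y_{a,i}\in\mathbb{S}$ with $d_a=1$ and $i_a=i$. From now on, $m$ and $\rho$ are the constants of Lemma \ref{lem:recurrence}(a) for the finite set consisting of these states and of all possible values of $Y_K$.

\subsection{SRS Policies and State-Action Occupancy Measures}
A {\em stationary randomised strategy} (SRS) is a family $\lambda=(\lambda(\cdot|y))_{y\in\mathbb{S}}$ of distributions on $\mathcal{A}$; it draws $B_t$ from $\lambda(\cdot|Y_t)$. The set $\Lambda$ of all SRS is compact and metrisable in the product topology. Under $\lambda$, the process $\{Y_t\}$ is Markov with kernel $Q_C^\lambda(y'|y)=\sum_b\lambda(b|y)Q_C(y'|y,b)$.

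By Lemma \ref{lem:recurrence}(a), every state is reachable and Doeblin's theorem applies to $Q_C^\lambda$. Its unique stationary distribution $\mu_C^\lambda$ is the limit of the law of $Y_t$. It is therefore strictly positive, satisfies $\mu_C^\lambda(y_{a,i})\geq\rho$, and obeys the tail bound of Lemma \ref{lem:recurrence}(b). The occupancy measure of $\lambda$ is
$$\nu_C^\lambda(y,a)\coloneqq\mu_C^\lambda(y)\Big(\frac{\eta}{K}+(1-\eta)\lambda(a|y)\Big).$$
By the tail bound, each delay has mean at most $K+K/\eta$ under $\mu_C^\lambda$. Hence
\begin{equation}
\sum_{y,a}\nu_C^\lambda(y,a)\,d_a\leq\kappa\coloneqq 2K^2/\eta.
\label{eq:mean_delay}
\end{equation}

\subsection{Likelihoods and Domination}
Under any triple $C'$, the probability of a history up to time $n\geq K-1$ is a factor not depending on $C'$, multiplied by
\begin{equation}
f_n(C')\coloneqq\prod_{a=1}^{K}\big(\phi\,(P_{C'}^a)^{a-1}\big)(\bar X_{a-1})\ \prod_{t=K}^{n}p_{C'}(\bar X_t|Y_t,A_t).
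\label{eq:likelihood}
\end{equation}
Let $\hat f_n(h')$ be the maximum of $f_n(h',P_1',P_2')$ over $(P_1',P_2')\in\mathscr{P}^2$. Let $\bar f_n(h')$ be its average with respect to normalised Lebesgue measure on $\mathscr{P}^2$. This is the prior of \cite{KS}, under which all rows are independent and uniform on the simplex.

For $\gamma>0$, say that a triple $G=(h',G_1,G_2)$ {\em $\gamma$-dominates} the triple $C'=(h',P_1',P_2')$ with the same odd arm if $P_1'\leq e^{\gamma}G_1$ and $P_2'\leq e^{\gamma}G_2$ entrywise.

\begin{lemma}
\label{lem:domination}
Let $\gamma>0$.
\begin{enumerate}
\item[(a)] If $G$ $\gamma$-dominates $C'$, then
$$\|G-C'\|\leq\gamma,\qquad p_{C'}(j|y,a)\leq e^{\gamma d_a}p_G(j|y,a),\qquad f_n(C')\leq e^{\gamma Kn}f_n(G).$$
\item[(b)] There is a finite set $\mathcal{G}_\gamma$ of positive configurations such that every triple is $\gamma$-dominated by a member of $\mathcal{G}_\gamma$.
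\item[(c)] $\bar f_n(h)\geq v_\gamma\,e^{-\gamma Kn}f_n(C)$, where $v_\gamma\coloneqq(1-e^{-\gamma})^{2|\mathcal{S}|(|\mathcal{S}|-1)}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The pairs $(G_1,G_2)$ that $\gamma$-dominate $(P_1',P_2')$ form the set
\begin{equation}
e^{-\gamma}(P_1',P_2')+(1-e^{-\gamma})\,\mathscr{P}^2.
\label{eq:shrunken}
\end{equation}
(a) The first bound follows from \eqref{eq:shrunken} and $1-e^{-\gamma}\leq\gamma$. The second holds because entrywise inequalities between non-negative matrices are preserved under taking powers. For the third, the exponents attached to arm $a$ in \eqref{eq:likelihood} add up to the time of its last pull, which is at most $n$.

(b) For positive $G_1\neq G_2$, consider the open set of pairs $(P_1',P_2')$ with $P_1'<e^\gamma G_1$ and $P_2'<e^\gamma G_2$ in every entry. A given pair lies in this set whenever $(G_1,G_2)$ is close enough to it. These sets therefore cover the compact space $\mathscr{P}^2$. Take a finite subcover and attach every possible odd arm.

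(c) For $(P_1',P_2')=(P_1,P_2)$, the set \eqref{eq:shrunken} is a copy of $\mathscr{P}^2$ scaled by $1-e^{-\gamma}$, so it has prior mass $v_\gamma$. Integrate the last bound of (a) over it.
\end{IEEEproof}

We write $\mathcal{G}_\gamma(h)\coloneqq\mathcal{G}_\gamma\cap\Alt(h)$. For a positive configuration $G$, define the log-likelihood ratio
$$Z_G(n)\coloneqq\log\frac{f_n(C)}{f_n(G)}=Z_G(K-1)+\sum_{t=K}^n\zeta_t,\qquad \zeta_t\coloneqq\log\frac{p_C(\bar X_t|Y_t,A_t)}{p_G(\bar X_t|Y_t,A_t)}.$$
Under $\PP_C$, the term $Z_G(K-1)$ takes finitely many finite values. The increments $\zeta_t$ are uniformly bounded, because the numerator lies in $[p_0,1]$ and the denominator lies between the smallest entry of $G$ and $1$. Lastly, for a stopping time $\sigma$ and an event $E\in\mathcal{F}_\sigma$ on which $\sigma$ is finite, summing over histories gives
\begin{equation}
\EE_C\big[\II_E\,e^{-Z_G(\sigma)}\big]\leq\PP_G(E).
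\label{eq:change}
\end{equation}

\section{Converse: Lower Bound}
\label{sec:lower_bound}
Let $k_{CC'}(y,a)\coloneqq D(p_C(\cdot|y,a)\,\|\,p_{C'}(\cdot|y,a))$, and define
$$I_C(\lambda,C')\coloneqq\sum_{y,a}\nu_C^\lambda(y,a)\,k_{CC'}(y,a),\qquad R_C(\lambda)\coloneqq\inf_{C'\in\Alt(h)}I_C(\lambda,C'),\qquad R^*(C)\coloneqq\sup_{\lambda\in\Lambda}R_C(\lambda).$$
The last quantity is the constant $R^*(h,P_1,P_2)$ of \cite{KS}. It is finite because $k_{CG}$ is bounded for positive $G$. Applying Pinsker's inequality at the states $y_{a,i}$ and using \eqref{eq:separation}, we get $R_C(\lambda)\geq 2r_0^2\rho\eta/K>0$ for every $\lambda$.

If $G$ $\gamma$-dominates $C'$, then $k_{CG}(y,a)\leq k_{CC'}(y,a)+\gamma d_a$ by Lemma \ref{lem:domination}(a). Together with \eqref{eq:mean_delay}, this shows that finitely many alternatives determine $R_C(\lambda)$ up to an error that is uniform in $C$ and $\lambda$:
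\begin{equation}
R_C(\lambda)\leq\min_{G\in\mathcal{G}_\gamma(h)}I_C(\lambda,G)\leq R_C(\lambda)+\kappa\gamma.
\label{eq:finite_alternatives}
\end{equation}

\begin{prop}
\label{prop:lower}
For every arms configuration $C$,
$$\liminf_{\epsilon\downarrow0}\inf_{\pi\in\Pi(\epsilon)}\frac{\EE_C[\tau(\pi)]}{\log(1/\epsilon)}\geq\frac{1}{R^*(C)}.$$
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:lower}.
\end{IEEEproof}

\section{Achievability}
\label{sec:achievability}
\subsection{The Two Assumptions}
Given $\delta>0$, a {\em continuous selection} assigns to each configuration $C$ an SRS $\lambda_{C,\delta}$ with
\begin{equation}
R_C(\lambda_{C,\delta})\geq\frac{R^*(C)}{1+\delta},
\label{eq:delta_optimal}
\end{equation}
in such a way that $(P_1,P_2)\mapsto\lambda_{(h,P_1,P_2),\delta}\in\Lambda$ is continuous for each $h$.

Assumption 1 of \cite{KS} is that a continuous selection exists. Assumption 2 asks that the two TPMs of each configuration have the same zero entries, and that the non-zero entries of their powers be bounded below uniformly over the configurations. We never use the second assumption, and the first always holds.

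\begin{prop}
\label{prop:selection}
A continuous selection exists for every $\delta>0$. Moreover, the supremum defining $R^*(C)$ is attained.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:selection}. A reader who wants only the theorem as stated in \cite{KS} may skip this proof.
\end{IEEEproof}
For each $\delta>0$, we now fix an arbitrary continuous selection.

\subsection{Test Statistic}
The statistic of \cite{KS} compares the average likelihood for one candidate with the maximum likelihood for each of its rivals:
$$M_{a}(n)\coloneqq\min_{a'\neq a}\log\frac{\bar f_n(a)}{\hat f_n(a')},\qquad a\in\mathcal{A}.$$
Let $\theta(n)$ be an arm that maximises $M_a(n)$, with ties broken uniformly at random. Let $\hat C_n$ be a triple with odd arm $\theta(n)$ that attains $\hat f_n(\theta(n))$.

\subsection{Policy Based on Certainty Equivalence}
The policy has parameters $L>1$ and $\delta>0$.\footnote{The displayed policy in \cite{KS} indexes the state in step (3) by $n$. We use the state at the time of the pull, as does the analysis in \cite[Appendix E]{KS}.}
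\vspace{.1in}
\hrule
\vspace{.1in}
\noindent\textbf{Policy $\pi^\star(L,\delta)$:} After the first $K$ pulls, choose $B_K$ arbitrarily. For $n=K,K+1,\ldots$, do the following.\\
(1) Compute $\theta(n)$ and $\hat C_n$.\\
(2) If $M_{\theta(n)}(n)\geq\log((K-1)L)$, stop and declare $\theta(n)$.\\
(3) Otherwise, draw $B_{n+1}$ from $\lambda_{\hat C_n,\delta}(\cdot|Y_{n+1})$. If $\hat C_n$ is not a configuration, use any rule that does not involve $L$.
\vspace{.1in}
\hrule
\vspace{.1in}
Deleting step (2) gives the {\em non-stopping version} of the policy, which does not depend on $L$. We regard $\tau(\pi^\star(L,\delta))$ as a stopping time of this version.

\subsection{Results on the Performance of the Policy}
The first result is the key estimate. It does not depend on how the arms are chosen.

\begin{prop}
\label{prop:identification}
For each $r\in(0,r_0]$, there are $\beta,c>0$ such that, under every policy that never stops and for all $n\geq K$,
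$$\EE_C\big[e^{-M_h(n)/2}\big]\leq\beta e^{-cn},\qquad \PP_C\big(\theta(n)\neq h\text{ or }\|\hat C_n-C\|\geq r\big)\leq\beta e^{-cn}.$$
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:identification}.
\end{IEEEproof}

Take $r=r_0$. By Markov's inequality, the stopping time of $\pi^\star(L,\delta)$ satisfies
\begin{equation}
\PP_C(\tau>n)\leq\PP_C\big(M_h(n)<\log((K-1)L)\big)\leq\beta\sqrt{KL}\,e^{-cn},\qquad n\geq K.
\label{eq:tail}
\end{equation}
In particular, the policy stops almost surely under every configuration.

\begin{prop}
\label{prop:error}
We have $\pi^\star(L,\delta)\in\Pi(1/L)$ for all $L>1$ and $\delta>0$.
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:error}.
\end{IEEEproof}

Because \eqref{eq:tail} already controls the tail of $\tau$, a weak law of large numbers is enough to determine its mean.

\begin{prop}
\label{prop:drift}
Let $\lambda=\lambda_{C,\delta}$. Under $C$ and the non-stopping version of the policy, as $n\to\infty$,
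\begin{enumerate}
\item[(a)] $Z_G(n)/n\to I_C(\lambda,G)$ in probability, for every positive configuration $G$;
\item[(b)] $\PP_C(M_h(n)<zn)\to0$ for every $z<R_C(\lambda)$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:drift}.
\end{IEEEproof}

\begin{prop}
\label{prop:upper}
For every arms configuration $C$ and every $\delta>0$,
$$\lim_{L\to\infty}\frac{\EE_C[\tau(\pi^\star(L,\delta))]}{\log L}=\frac{1}{R_C(\lambda_{C,\delta})}.$$
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:upper}.
\end{IEEEproof}

\section{Main Result}
\label{sec:main_result}
We now obtain \cite[Theorem 1]{KS} with both of its assumptions deleted.

\begin{thrm}
\label{thm:main}
Let $K\geq3$ and $\eta\in(0,1]$. For every $\delta>0$, a continuous selection exists, and the policy $\pi^\star(L,\delta)$ built from any such selection belongs to $\Pi(1/L)$. For every $C=(h,P_1,P_2)$ in which $P_1$ and $P_2$ are distinct ergodic TPMs on $\mathcal{S}$,
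\begin{equation}
\lim_{\epsilon\downarrow0}\inf_{\pi\in\Pi(\epsilon)}\frac{\EE_C[\tau(\pi)]}{\log(1/\epsilon)}
=\lim_{\delta\downarrow0}\lim_{L\to\infty}\frac{\EE_C[\tau(\pi^\star(L,\delta))]}{\log L}
=\frac{1}{R^*(h,P_1,P_2)}.
\label{eq:main}
\end{equation}
\end{thrm}
\begin{IEEEproof}
The first assertions are Propositions \ref{prop:selection} and \ref{prop:error}. By Proposition \ref{prop:upper} and \eqref{eq:delta_optimal}, the limit over $L$ exists and lies between $1/R^*(C)$ and $(1+\delta)/R^*(C)$. This proves the second equality in \eqref{eq:main}. Since $\pi^\star(1/\epsilon,\delta)\in\Pi(\epsilon)$, the limit superior of the leftmost expression is at most $(1+\delta)/R^*(C)$ for every $\delta>0$. Its limit inferior is at least $1/R^*(C)$ by Proposition \ref{prop:lower}.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:conclusions}
\begin{enumerate}
\item In \cite{KS}, the regularity assumption keeps likelihood ratios bounded. Here, the true configuration is only ever compared with finitely many positive ones, and for these the log-likelihood increments are automatically bounded.
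\item The uniform integrability argument of \cite{KS} relies on its Lemma 7, which asserts that sub-gaussian variance factors add even for dependent summands. This fails when both summands are the same standard normal variable. The bound \eqref{eq:tail} replaces that part of the argument, and it is exponential in $n$ rather than polynomial.
\item Our constants deteriorate as $\eta\downarrow0$, and the proof says nothing about $\eta=0$. We have also not addressed how to compute $R^*$, the selection, or the test statistic efficiently.
\end{enumerate}

\appendices

\section{Proof of Proposition \ref{prop:lower}}
\label{app:lower}
Fix $\epsilon\in(0,1)$ and $\pi\in\Pi(\epsilon)$. We may assume that $\EE_C[\tau]<\infty$.

\subsection{Closing the Trajectory}
After time $\tau$, keep sampling with uniformly chosen intended arms. Let
$$\sigma\coloneqq\min\{t>\tau:Y_{t+1}=Y_K\},\qquad \ell\coloneqq\EE_C[\sigma-K+1].$$
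Applying Lemma \ref{lem:recurrence}(a) to successive blocks of length $m$ after $\tau$ gives $\PP_C(\sigma>\tau+sm)\leq(1-\rho)^s$ for all integers $s\geq0$. Hence $\ell\leq\EE_C[\tau]+m/\rho$. Define
$$N(y,b)\coloneqq\EE_C\sum_{t=K}^{\sigma}\II_{\{Y_t=y,\,B_t=b\}},\qquad N(y)\coloneqq\sum_bN(y,b),\qquad\lambda(b|y)\coloneqq\frac{N(y,b)}{N(y)},$$
with $\lambda(\cdot|y)$ arbitrary if $N(y)=0$. Because $Y_{\sigma+1}=Y_K$ and $\{\sigma\geq t\}\in\mathcal{F}_{t-1}$,
$$N(y')=\EE_C\sum_{t=K}^{\sigma}\II_{\{Y_{t+1}=y'\}}=\sum_{y,b}N(y,b)\,Q_C(y'|y,b)=\sum_yN(y)\,Q_C^\lambda(y'|y).$$
The total mass of $N$ is $\ell$, so uniqueness of the stationary distribution gives $N(y)=\ell\,\mu_C^\lambda(y)$. By \eqref{eq:tremble}, the expected number of times $t\in[K,\sigma]$ with $(Y_t,A_t)=(y,a)$ is then $\ell\,\nu_C^\lambda(y,a)$.

For positive $G$, the increments $\zeta_t$ are bounded and have conditional mean $k_{CG}(Y_t,A_t)$ given $\mathcal{F}_{t-1}$ and $A_t$. Therefore
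\begin{equation}
\EE_C[Z_G(\sigma)]=\EE_C[Z_G(K-1)]+\ell\,I_C(\lambda,G).
\label{eq:wald}
\end{equation}

\subsection{Changing the Measure}
Fix $\gamma>0$ and $G\in\mathcal{G}_\gamma(h)$. Let $E$ be the event that $\pi$ declares $h$ and $\sigma<\infty$. Then $\PP_C(E)\geq1-\epsilon$ and $\PP_G(E)\leq\epsilon$. By \eqref{eq:change},
$$\EE_C\big[e^{\II_E\log(1/\epsilon)-Z_G(\sigma)}\big]\leq\frac{1}{\epsilon}\,\EE_C\big[\II_E\,e^{-Z_G(\sigma)}\big]+\EE_C\big[e^{-Z_G(\sigma)}\big]\leq2.$$
Jensen's inequality now gives $(1-\epsilon)\log(1/\epsilon)\leq\log2+\EE_C[Z_G(\sigma)]$. Choose $G$ to minimise $I_C(\lambda,G)$. By \eqref{eq:wald} and \eqref{eq:finite_alternatives},
$$(1-\epsilon)\log\frac1\epsilon\leq\log2+\max_{G\in\mathcal{G}_\gamma(h)}\EE_C[Z_G(K-1)]+\Big(\EE_C[\tau]+\frac m\rho\Big)\big(R^*(C)+\kappa\gamma\big).$$
On the right, only $\EE_C[\tau]$ depends on $\pi$ or $\epsilon$. Divide by $\log(1/\epsilon)$, take the infimum over $\pi$, let $\epsilon\downarrow0$, and then let $\gamma\downarrow0$. \hfill\IEEEQED

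\section{Proof of Proposition \ref{prop:selection}}
\label{app:selection}
Fix $h$, and let $C$ range over the metric space of configurations with odd arm $h$.

\subsection{Joint Continuity of $R_C(\lambda)$}
Suppose that $(C_s,\lambda_s)\to(C,\lambda)$. The tail bound of Lemma \ref{lem:recurrence}(b) makes the distributions $\mu_{C_s}^{\lambda_s}$ tight, so every subsequence has a further subsequence converging in $\ell^1$. Since $Q_{C_s}^{\lambda_s}\to Q_C^\lambda$ entrywise, any such limit is stationary for $Q_C^\lambda$ and hence equals $\mu_C^\lambda$. Thus $\mu_C^\lambda$ and $\nu_C^\lambda$ are $\ell^1$-continuous in $(C,\lambda)$.

For positive $G$, the quantity $k_{CG}(y,a)$ is continuous in $C$ and bounded uniformly in $(C,y,a)$. So $I_C(\lambda,G)$ is jointly continuous in $(C,\lambda)$. By \eqref{eq:finite_alternatives}, $R_C(\lambda)$ is a uniform limit of finite minima of such functions, and is jointly continuous too. Since $\Lambda$ is compact, the supremum $R^*(C)$ is attained and is continuous in $C$.

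\subsection{Patching Local Solutions}
As $R^*(C)>0$, the open sets $U_\lambda\coloneqq\{C:R_C(\lambda)>R^*(C)/(1+\delta)\}$, $\lambda\in\Lambda$, cover the space. Take a locally finite continuous partition of unity $\{w_s\}$ such that each $w_s$ vanishes outside some $U_{\lambda_s}$. Define
$$\mu_C(y)\coloneqq\sum_sw_s(C)\,\mu_C^{\lambda_s}(y),\qquad\lambda_{C,\delta}(b|y)\coloneqq\frac{1}{\mu_C(y)}\sum_sw_s(C)\,\mu_C^{\lambda_s}(y)\,\lambda_s(b|y).$$
Since $\mu_C(y)>0$, each coordinate of $\lambda_{C,\delta}$ is continuous in $C$. Also,
$$\sum_{y,b}\mu_C(y)\,\lambda_{C,\delta}(b|y)\,Q_C(y'|y,b)=\sum_sw_s(C)\,\mu_C^{\lambda_s}(y')=\mu_C(y').$$
So $\lambda_{C,\delta}$ has stationary distribution $\mu_C$ and occupancy measure $\sum_sw_s(C)\,\nu_C^{\lambda_s}$. Because $I_C$ is linear in the occupancy measure,
$$R_C(\lambda_{C,\delta})\geq\sum_sw_s(C)\,R_C(\lambda_s)\geq\frac{R^*(C)}{1+\delta},$$
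as required. \hfill\IEEEQED

\section{Proof of Proposition \ref{prop:identification}}
\label{app:identification}
\subsection{One Alternative}
Let $G$ be a positive configuration, and put $H_n\coloneqq\sqrt{f_n(G)/f_n(C)}$. For $K\leq t\leq t'$, let $p$ and $q$ be the conditional laws, given $\mathcal{F}_{t-1}$, of the history over the times $t,\ldots,t'$ under $C$ and $G$ respectively. Then
\begin{equation}
\EE_C[H_{t'}\mid\mathcal{F}_{t-1}]=H_{t-1}\sum\sqrt{pq}\leq H_{t-1}\,e^{-\TV(p,q)^2/2}.
\label{eq:affinity}
\end{equation}
In particular, $\EE_C[H_n]$ is non-increasing in $n$. In the same way, $\EE_C[H_{K-1}]\leq1$.

Take $t'=t+m$, choose $(a,i,j)$ attaining $\|C-G\|$, and consider the random variable
$$\II_{\{Y_{t'}=y_{a,i},\,A_{t'}=a\}}\big(\II_{\{\bar X_{t'}=j\}}-P_G^a(j|i)\big).$$
Its mean under $q$ is zero. By Lemma \ref{lem:recurrence}(a) and \eqref{eq:tremble}, its mean under $p$ has absolute value at least $\alpha\|C-G\|$, where $\alpha\coloneqq\rho\eta/K$. Its values lie in an interval of length $1$, so $\TV(p,q)\geq\alpha\|C-G\|$.

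The times $K,\ldots,n$ contain at least $n/(m+1)-K$ disjoint blocks of length $m+1$. Applying \eqref{eq:affinity} to each block gives
\begin{equation}
\EE_C\sqrt{f_n(G)/f_n(C)}\leq e^{K/2}\,e^{-c_0\|C-G\|^2n},\qquad c_0\coloneqq\frac{\alpha^2}{2(m+1)}.
\label{eq:hellinger}
\end{equation}
Note that $c_0$ does not depend on $G$.

\subsection{All Distant Alternatives}
Let $S_n$ be the supremum of $f_n(C')/f_n(C)$ over all triples $C'$ with $\|C'-C\|\geq r$. Put $c\coloneqq c_0r^2/8$ and $\gamma\coloneqq c/K$, so that $\gamma\leq r/2$. By Lemma \ref{lem:domination}, each such $C'$ satisfies $f_n(C')\leq e^{cn}f_n(G)$ for some $G\in\mathcal{G}_\gamma$ with $\|G-C\|\geq r/2$. Summing \eqref{eq:hellinger} over these $G$, we get
\begin{equation}
\EE_C\sqrt{S_n}\leq|\mathcal{G}_\gamma|\,e^{K/2}\,e^{cn/2}\,e^{-2cn}.
\label{eq:sup_bound}
\end{equation}
By \eqref{eq:separation}, $\hat f_n(h')\leq S_nf_n(C)$ for every $h'\neq h$. Lemma \ref{lem:domination}(c) then gives $e^{-M_h(n)}\leq v_\gamma^{-1}e^{cn}S_n$, and so
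\begin{equation}
\EE_C\big[e^{-M_h(n)/2}\big]\leq v_\gamma^{-1/2}\,|\mathcal{G}_\gamma|\,e^{K/2}\,e^{-cn}.
\label{eq:M_bound}
\end{equation}
This is the first claim.

If $M_h(n)>0$, then $\bar f_n(h')\leq\hat f_n(h')<\bar f_n(h)\leq\hat f_n(h)$ for all $h'\neq h$. Hence $M_{h'}(n)<0$ for these $h'$, and $\theta(n)=h$. It follows that $f_n(\hat C_n)\geq f_n(C)$. If also $S_n<1$, this forces $\|\hat C_n-C\|<r$. The probability in the second claim is therefore at most $\PP_C(M_h(n)\leq0)+\PP_C(S_n\geq1)$. By Markov's inequality, this is at most the sum of the right-hand sides of \eqref{eq:sup_bound} and \eqref{eq:M_bound}. \hfill\IEEEQED

\section{Proof of Proposition \ref{prop:error}}
\label{app:error}
By \eqref{eq:tail}, the policy stops almost surely. Let $E_{h'}$ be the event that it declares $h'\neq h$. Any history that ends with this declaration at time $n$ satisfies
$$f_n(C)\leq\hat f_n(h)\leq\frac{\bar f_n(h')}{(K-1)L}.$$
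Multiply by the factor omitted from \eqref{eq:likelihood}, and sum over these histories and over $n$. This bounds $(K-1)L\,\PP_C(E_{h'})$ by the prior average of $\PP_{(h',P_1',P_2')}(E_{h'})$, which is at most $1$. Summing over the $K-1$ values of $h'$ completes the proof. \hfill\IEEEQED

\section{Proof of Proposition \ref{prop:drift}}
\label{app:drift}
(a) Let $\Delta_t\in[0,2]$ be the $\ell^1$ distance between $\lambda(\cdot|Y_t)$ and the conditional law of $B_t$ given $\mathcal{F}_{t-1}$. Ergodicity and distinctness are open conditions, so all triples near $C$ are configurations. Proposition \ref{prop:identification} and the continuity of the selection therefore give $\Delta_t\,\II_{\{Y_t\in F\}}\to0$ in probability, for every finite $F\subset\mathbb{S}$. By Lemma \ref{lem:recurrence}(b), a suitable $F$ makes $\sup_t\PP_C(Y_t\notin F)$ as small as we please. Hence $\EE_C[\Delta_t]\to0$.

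Write $I=I_C(\lambda,G)$. This is the mean under $\mu_C^\lambda$ of the bounded function
$$g(y)\coloneqq\sum_a\Big(\frac\eta K+(1-\eta)\lambda(a|y)\Big)k_{CG}(y,a).$$
By Doeblin's theorem, the series $u\coloneqq\sum_{s\geq0}\big((Q_C^\lambda)^sg-I\big)$ converges uniformly to a bounded function. It satisfies $g-I+Q_C^\lambda u-u=0$. The variables
$$\xi_t\coloneqq\zeta_t-I+u(Y_{t+1})-u(Y_t)$$
are bounded in absolute value by a constant $W$. The conditional mean of $\xi_t$ given $\mathcal{F}_{t-1}$ and $B_t$ is a function $\psi(Y_t,B_t)$ with $|\psi|\leq W$. The equation for $u$ says that $\sum_b\lambda(b|y)\,\psi(y,b)=0$ for all $y$. Thus $|\EE_C[\xi_t|\mathcal{F}_{t-1}]|\leq W\Delta_t$.

The differences $\xi_t-\EE_C[\xi_t|\mathcal{F}_{t-1}]$ are orthogonal and have variance at most $W^2$. Therefore
$$\EE_C\Big|\sum_{t=K}^n\xi_t\Big|\leq W\sqrt n+W\sum_{t=K}^n\EE_C[\Delta_t]=o(n).$$
The terms in $u$ telescope, so $\sum_{t=K}^n\xi_t$ differs from $Z_G(n)-nI$ by a bounded amount. This proves (a).

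(b) Choose $\gamma>0$ with $z<R_C(\lambda)-2\gamma K$. Parts (a) and (b) of Lemma \ref{lem:domination} bound the maximum likelihoods from above, and part (c) bounds the average likelihood from below. Together they give
$$M_h(n)\geq\min_{G\in\mathcal{G}_\gamma(h)}Z_G(n)-2\gamma Kn+\log v_\gamma.$$
The minimum is over finitely many $G$, each with $I_C(\lambda,G)\geq R_C(\lambda)$. Hence (b) follows from (a). \hfill\IEEEQED

\section{Proof of Proposition \ref{prop:upper}}
\label{app:upper}
Write $\lambda=\lambda_{C,\delta}$ and $R=R_C(\lambda)$. With $n=n(x,L)\coloneqq\lfloor x\log L\rfloor$, we have
$$\frac{\EE_C[\tau]}{\log L}=\int_0^\infty\PP_C(\tau>n)\,dx.$$
For $L\geq e$ and $x\geq\max\{K,1/c\}$, the bound \eqref{eq:tail} shows that the integrand is at most
$$\beta\sqrt K\,e^{c}\,L^{1/2-cx}\leq\beta\sqrt K\,e^{c}\,e^{-cx/2}.$$
For smaller $x$, it is at most $1$. By dominated convergence, it suffices to show that, as $L\to\infty$, the integrand tends to $0$ for $x>1/R$ and to $1$ for $0<x<1/R$.

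Suppose that $x>1/R$. Then $\log((K-1)L)/n\to1/x<R$. The first inequality in \eqref{eq:tail} and Proposition \ref{prop:drift}(b) give $\PP_C(\tau>n)\to0$. This already proves the upper bound.

Suppose that $0<x<1/R$. By \eqref{eq:finite_alternatives}, there are a positive $G\in\Alt(h)$ and a number $z$ with $x\,I_C(\lambda,G)<z<1$. The event $E\coloneqq\{\tau\leq n,\ \theta(\tau)=h,\ Z_G(n)\leq z\log L\}$ lies in $\mathcal{F}_n$. By \eqref{eq:change} and Proposition \ref{prop:error}, $\PP_C(E)\leq L^z\,\PP_G(E)\leq L^{z-1}$. Hence
$$\PP_C(\tau\leq n)\leq\frac1L+\PP_C\big(Z_G(n)>z\log L\big)+L^{z-1},$$
which tends to $0$ by Proposition \ref{prop:drift}(a). \hfill\IEEEQED

\begin{thebibliography}{22}

\bibitem{KS}
P.~N. Karthik and R.~Sundaresan, ``Learning to Detect an Odd Restless Markov Arm with a Trembling Hand,'' \emph{arXiv preprint arXiv:2105.03603}, 2021.

\bibitem{VS}
N.~K. Vaidhiyan and R.~Sundaresan, ``Learning to Detect an Oddball Target,'' \emph{IEEE Transactions on Information Theory}, vol.~64, no.~2, pp. 831--852, 2018.

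\bibitem{KSrested}
P.~N. Karthik and R.~Sundaresan, ``Learning to Detect an Odd Markov Arm,'' \emph{IEEE Transactions on Information Theory}, vol.~66, no.~7, pp. 4324--4348, 2020.

\bibitem{KSknown}
P.~N. Karthik and R.~Sundaresan, ``Detecting an Odd Restless Markov Arm with a Trembling Hand,'' \emph{IEEE Transactions on Information Theory}, 2021, arXiv:2005.06255.

\bibitem{Chernoff}
H.~Chernoff, ``Sequential Design of Experiments,'' \emph{The Annals of Mathematical Statistics}, vol.~30, no.~3, pp. 755--770, 1959.

\bibitem{Prabhu}
G.~R. Prabhu, S.~Bhashyam, A.~Gopalan, and R.~Sundaresan, ``Sequential Multi-hypothesis Testing in Multi-armed Bandit Problems: An Approach for Asymptotic Optimality,'' \emph{arXiv preprint arXiv:2007.12961}, 2020.

\bibitem{KRT}
P.~N. Karthik, K.~S. Reddy, and V.~Y.~F. Tan, ``Best Arm Identification in Restless Markov Multi-Armed Bandits,'' \emph{arXiv preprint arXiv:2203.15236}, 2022.

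\bibitem{KTMT}
P.~N. Karthik, V.~Y.~F. Tan, A.~Mukherjee, and A.~Tajer, ``Optimal Best Arm Identification with Fixed Confidence in Restless Bandits,'' \emph{arXiv preprint arXiv:2310.13393}, 2023.

\bibitem{Sethi}
A.~Sethi, K.~S. Sagar, S.~Agrawal, D.~Basu, and P.~N. Karthik, ``Asymptotically Optimal Sequential Testing with Markovian Data,'' \emph{arXiv preprint arXiv:2602.17587}, 2026.

\bibitem{AVW}
V.~Anantharam, P.~Varaiya, and J.~Walrand, ``Asymptotically Efficient Allocation Rules for the Multiarmed Bandit Problem with Multiple Plays, Part II: Markovian Rewards,'' \emph{IEEE Transactions on Automatic Control}, vol.~32, no.~11, pp. 977--982, 1987.

\bibitem{Moulos}
V.~Moulos, ``Optimal Best Markovian Arm Identification with Fixed Confidence,'' in \emph{Advances in Neural Information Processing Systems}, 2019, arXiv:1912.00636.

\bibitem{Wang}
T.~Wang, ``Average-Reward Policy Identification from a Single Continuing Trajectory,'' \emph{arXiv preprint arXiv:2610.20486}, 2026.

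\bibitem{BK}
A.~Blum and A.~Kalai, ``Universal Portfolios With and Without Transaction Costs,'' \emph{Machine Learning}, vol.~35, no.~3, pp. 193--205, 1999.

\bibitem{WS}
W.~H. Wong and X.~Shen, ``Probability Inequalities for Likelihood Ratios and Convergence Rates of Sieve MLEs,'' \emph{The Annals of Statistics}, vol.~23, no.~2, pp. 339--362, 1995.

\bibitem{Mandl}
P.~Mandl, ``Estimation and Control in Markov Chains,'' \emph{Advances in Applied Probability}, vol.~6, no.~1, pp. 40--60, 1974.

\bibitem{Borkar}
V.~S. Borkar, ``A Convex Analytic Approach to Markov Decision Processes,'' \emph{Probability Theory and Related Fields}, vol.~78, pp. 583--602, 1988.

\bibitem{Michael}
E.~Michael, ``Continuous Selections. I,'' \emph{Annals of Mathematics}, vol.~63, no.~2, pp. 361--382, 1956.

\bibitem{VPG}
B.~P.~G. Van Parys and N.~Golrezaei, ``Optimal Learning for Structured Bandits,'' \emph{arXiv preprint arXiv:2007.07302}, 2020.

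\bibitem{BV}
V.~Borkar and P.~Varaiya, ``Identification and Adaptive Control of Markov Chains,'' \emph{SIAM Journal on Control and Optimization}, vol.~20, no.~4, pp. 470--489, 1982.

\bibitem{MT}
S.~Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd~ed. Cambridge University Press, 2009.

\bibitem{Tsybakov}
A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Munkres}
J.~R. Munkres, \emph{Topology}, 2nd~ed. Prentice Hall, 2000.

\end{thebibliography}
\end{document}
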